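\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title{Products of Eisenstein series and Liouville's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickson and Neururer proved that if $k\geq4$ is even and at most two primes divide $N$ more than once, then $\mathcal{M}_k(N)$ is spanned by Eisenstein series and a restricted family of products of two Eisenstein series. We give a short constructive proof by inserting the Dedekind symbol of a newform into a combinatorial identity of Liouville type. Neither the Rankin--Selberg method nor the Eichler--Shimura theorem is needed. The theorem comes out, with fewer products, as a special case of a statement that holds at every level.
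\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{M}_k(N)=\mathcal{E}_k(N)\oplus\mathcal{S}_k(N)$ be the space of modular forms of even weight $k$ for $\Gamma_0(N)$, with its Eisenstein and cuspidal parts. A product of two Eisenstein series has explicit Fourier coefficients and usually a non-zero cuspidal part. Which of these products does one need in order to reach every cusp form?

In level one the products $E_lE_{k-l}$ suffice, by Rankin's method and the Eichler--Shimura theorem \cite{Zagier}. Bachmann and van Ittersum \cite{BvI} have recently given a purely algebraic proof of this case. Prime levels were treated in \cite{IK,KM}. For $\Gamma_1(N)$ and $k\geq3$, Borisov and Gunnells \cite{BG} showed that every cusp form is reached if one admits all products of two of their toric Eisenstein series.

Dickson and Neururer \cite{DN} work with a restricted family. For primitive characters $\phi,\psi$ of conductors $M_1,M_2$ with $\phi\psi(-1)=(-1)^l$, consider the Eisenstein series
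\[
E_l^{\phi,\psi}(z)=e_l^{\phi,\psi}+2\sum_{m,x\geq1}\phi(x)\psi(m)m^{l-1}q^{mx},\qquad q=e^{2\pi iz},
\]
with its usual constant term $e_l^{\phi,\psi}$. Write $\one$ for the trivial character and $N_{\mathrm{sf}}$ for the product of the primes that divide $N$ exactly once. Let $\mathcal{Q}_k(N)\subset\mathcal{M}_k(N)$ be the span of the products
\[
E_l^{\phi,\psi}(d_1dz)\,E_{k-l}^{\overline\phi,\overline\psi}(d_2dz),\qquad 1\leq l\leq k-1,\quad d_1M_1d_2M_2d\mid N,\quad d_1M_1\mid N_{\mathrm{sf}},
\]
where $(\phi,\psi,l)\neq(\one,\one,2),(\one,\one,k-2)$.\footnote{This is the space defined in the introduction of \cite{DN}. The version in \cite[\S5]{DN} contains it, so our proof covers both formulations.} Our purpose is to give a simple proof of their main theorem.

\begin{thm}[Dickson--Neururer]\label{thm:DN}
Suppose that $k\geq4$ is even and that $N=p^ar^bN'$, with $p,r$ prime, $a,b\geq0$ and $N'$ squarefree. Then
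\[
\mathcal{M}_k(N)=\mathcal{Q}_k(N)+\mathcal{E}_k(N).
\]
\end{thm}

We deduce it in a few lines from the following result. It has no hypothesis on the level and involves only the series $E_l^\psi=E_l^{\one,\psi}$, whose constant term is $L(\psi,1-l)$.

\begin{thm}\label{thm:all}
Let $k\geq4$ be even, let $N\geq1$, and let $p$ be any odd prime. Then $\mathcal{M}_k(N)$ is spanned by $\mathcal{E}_k(N)$ and the products
\begin{equation}\label{eq:products}
E_l^{\psi}(Az)\,E_{k-l}^{\overline\psi}(Bz),\qquad 1\leq l\leq k-1,\quad AM\mid N,\quad BM\mid N,
\end{equation}
where $\psi$ is primitive of conductor $M$, $\psi(-1)=(-1)^l$, and
\[
(\psi,l)\neq(\one,2),(\one,k-2),\qquad \ord_pA=\ord_pB.
\]
\end{thm}

The proof computes the required linear combination for a newform from its periods. For example, if $N=5$, $k=4$ and $\psi$ is the character modulo $5$ with $\psi(2)=i$, one of the choices it allows leads to
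\[
q-4q^2+2q^3+\cdots=\frac{1-7i}{16}\,E_1^{\psi}E_3^{\overline\psi}+\frac{1+7i}{16}\,E_1^{\overline\psi}E_3^{\psi}.
\]

The argument runs as follows. Coefficients of products of Eisenstein series are sums over the positive solutions of $ux+vy=n$. Liouville's identity evaluates such a sum when the summand is $h(u,v)-h(u,-v)$ and $h$ is symmetric in $u$, $v$ and $-u-v$. A newform $f$ has a Dedekind symbol $\delta(u,v)$, which has this symmetry up to quasi-polynomials. For \emph{any} symmetric $h$ that differs from $\delta$ by a quasi-polynomial of the right shape, the identity expresses $L(f,1)f$ through Eisenstein series and their products (\S\ref{sec:formula}). We use this freedom to choose $h$ so that the unwanted products do not occur (\S\ref{sec:generating}). The two primes in Theorem \ref{thm:DN} thus play different roles: one is handled by the choice of $h$, the other by exchanging the two factors in \eqref{eq:products}.

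The proof in \cite{DN} argues by duality. It uses Rankin--Selberg unfolding, the injectivity of the Eichler--Shimura map, and the action of Atkin--Lehner operators on twists and on Eisenstein series. We use none of these, and all we quote about cusp forms is the textbook Proposition \ref{prop:newforms}. Fujiyoshi \cite{Fujiyoshi} has extended Theorem \ref{thm:DN} to further levels within the framework of \cite{DN}; we do not reprove that extension.

The work closest to ours is \cite[\S\S4--5]{BG}. From it we take the plan of writing $L(f,1)f$ as a convolution sum and recognising the error terms as Eisenstein series, by parity and a comparison of weights. Borisov and Gunnells use Merel's formula for Hecke operators on Manin symbols. They obtain one particular convolution sum, which corresponds to taking for $h$ the plain symmetrisation of $\delta$ and does not give the restrictions that define $\mathcal{Q}_k(N)$. What is new here is the formula for arbitrary $h$, proved without Merel's theorem, and the choice of $h$ in \S\ref{sec:generating}. The form of Liouville's identity that we use is Skoruppa's \cite{Skoruppa}. Dedekind symbols of cusp forms are due, in level one, to Fukuhara \cite{Fukuhara}, and the idea of integrating the Hecke relation from $0$ to $i\infty$ is Manin's \cite{Manin}. The fact that a prime divides at most one of $u,v,u+v$ when $u,v$ are coprime is also exploited in \cite[\S3]{DN}.

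\section{Preliminaries}

Throughout, $k\geq4$ is even, and $(f|\gamma)(z)=(cz+d)^{-k}f(\gamma z)$ for $\gamma=\sabcd abcd\in\SL_2(\Z)$. The principal character modulo $N$ is $\one_N$. All characters are set equal to zero at non-integers. We use the following standard facts; see \cite[Chapter 4]{Miyake} or \cite[Chapter 5]{DS}.

\begin{prop}\label{prop:newforms}
The space $\mathcal{S}_k(N)$ is spanned by the forms $f(dz)$, where $f$ is a newform of level $N_0$ and $dN_0\mid N$. A newform $f=\sum a_nq^n$ of level $N$ has the following properties.
\begin{enumerate}[(i)]
\item For all $n\geq1$ we have $a_nf(z)=\sum_{td=n}\one_N(t)\,t^{k-1}d^{-1}\sum_{b\bmod d}f\left(\frac{tz+b}{d}\right)$.
\item The trace of $f$ to $\Gamma_0(N_0)$ is zero for every proper divisor $N_0$ of $N$.
\item $\int_0^{i\infty}f(z)\,dz\neq0$.
\end{enumerate}
\end{prop}

Here (ii) restates that $f$ is orthogonal to $\mathcal{S}_k(N_0)$. The integral in (iii) is $\frac{i}{2\pi}L(f,1)$, which by the functional equation is a non-zero multiple of $L(f,k-1)$. This value is non-zero because $k-1$ lies in the half-plane $\operatorname{Re}s>\frac{k+1}2$, where the Euler product converges absolutely.

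Let $\psi$ be primitive of conductor $M$ with $\psi(-1)=(-1)^l$, and let $AM\mid N$. Then
\begin{equation}\label{eq:eis}
\tfrac12A^{l-1}E_l^\psi(Az)=\text{constant}+\sum_{m,x\geq1}\psi(m/A)\,m^{l-1}q^{mx}
\end{equation}
is an Eisenstein series of weight $l$, level $N$ and character $\psi$ \cite[Chapter 4]{DS}. The one exception is $(\psi,l)=(\one,2)$, where the transformation law under $\sabcd abcd\in\Gamma_0(N)$ has an extra term, a constant multiple of $c(cz+d)$.

\begin{lem}\label{lem:basis}
The functions $m\mapsto\psi(m/A)$, with $\psi$ primitive of conductor $M$ and $AM\mid N$, form a basis of the functions on $\Z/N\Z$.
\end{lem}

\begin{proof}
Their number is $\sum_{A\mid N}\varphi(N/A)=N$. Those with different $\psi$ lie in different eigenspaces for the action of $(\Z/N\Z)^\times$. Those with the same $\psi$ are independent, because $A$ is the least positive $m$ with $\psi(m/A)\neq0$.
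\end{proof}

By a \emph{quasi-polynomial} we mean a function on $\Z$ or $\Z^2$ that is a polynomial on each residue class modulo $N$.

\begin{lem}\label{lem:eisenstein}
Let $g\in\mathcal{M}_k(N)$. Suppose that there are an odd quasi-polynomial $\rho$ and a constant $\lambda$ such that, for all $n\geq1$, the $n$-th Fourier coefficient of $g$ is
\[
\sum_{m\mid n}\bigl(\rho(m)+\lambda\,\one_N(m)\,n\,m^{k-3}\bigr).
\]
Then $g\in\mathcal{E}_k(N)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basis}, an odd quasi-polynomial is a combination of functions $\psi(m/A)m^{l-1}$ with $\psi(-1)=(-1)^l$. Apply this to $\rho(m)$ and to $\one_N(m)m^{k-3}$. We get $g=\sum_{l\geq0}g_l+G'$, where $g_0$ is constant, $g_l$ is a combination of series \eqref{eq:eis} of weight $l$, and $G'$ is the derivative of such a combination $G$ of weight $k-2$.

Fix $z$. For $\gamma=\sabcd abcd\in\Gamma_1(N)$ put $X=cz+d$ and $Y=c$. Evaluating at $\gamma z$ gives
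\[
X^kg(z)=\sum_{l\geq0}X^lg_l(z)+X^kG'(z)+(k-2)X^{k-1}YG(z)+\kappa XY+\kappa'X^2Y^2,
\]
where the constants $\kappa,\kappa'$ come from $E_2^{\one}$. The pairs $(X,Y)$ that occur are Zariski dense in $\C^2$, so this is an identity of polynomials. The coefficient of $X^{k-1}Y$ shows that $G=0$, and that of $X^k$ then shows that $g=g_k$. Hence $g$ is orthogonal to all cusp forms.
\end{proof}

\section{A convolution formula for newforms}\label{sec:formula}

For $(u,v)\in\Z^2$ we always write $w=-u-v$. Let $W\subset\GL_2(\Z)$ be the group of order $12$ generated by $-1$ and the permutations of $u,v,w$. We call $h:\Z^2\to\C$ \emph{symmetric} if it is $W$-invariant, and we then put
\[
C_h(u,v)=h(u,v)-h(u,-v).
\]
This function is odd in $v$ and satisfies $C_h(u,v)=C_h(v,u)$. Sums over $ux+vy=n$ are always taken over positive integers $u,v,x,y$.

\begin{lem}[Liouville, Skoruppa]\label{lem:liouville}
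If $h$ is symmetric and $n\geq1$, then
\[
\sum_{ux+vy=n}C_h(u,v)=\sum_{m\mid n}\Bigl(\sum_{j=0}^{m-1}h(m,-j)-\frac nm\,h(m,0)\Bigr).
\]
\end{lem}

\begin{proof}
Send $(u,v,x,y)$ to $(u,u+v,x-y,y)$ if $x>y$, and to $(u+v,v,x,y-x)$ if $x<y$. This is a bijection from the solutions with $x\neq y$ to those with $u\neq v$. Since
\[
h(u,v)=h(u,-u-v)=h(u+v,-v),
\]
it cancels the terms $h(u,v)$ with $x\neq y$ against the terms $h(u,-v)$ with $u\neq v$. For each $m\mid n$, the terms $h(u,v)$ with $x=y=n/m$ add up to $\sum_{j=1}^{m-1}h(m,-j)$, and the terms $h(u,-v)$ with $u=v=m$ add up to $(\frac nm-1)h(m,0)$.
\end{proof}

Let $V$ be the space of quasi-polynomials
\begin{equation}\label{eq:V}
C(u,v)=\sum_{l=1}^{k-1}\beta_l(u,v)\,u^{l-1}v^{k-l-1},
\end{equation}
where each $\beta_l$ is a function of $(u:v)\in\PP^1(\Z/N\Z)$, extended by zero to the pairs with $\gcd(u,v,N)>1$. The values of $C$ on a residue class modulo $N$ determine the $\beta_l$ on that class. For a prime $p\mid N$, let $N^{(p)}$ be the prime-to-$p$ part of $N$. Let $V_p\subset V$ consist of those $C$ for which every $\beta_l$ has sum zero on every fibre of
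\begin{equation}\label{eq:fibres}
\PP^1(\Z/N\Z)\longrightarrow\PP^1(\Z/N^{(p)}\Z).
\end{equation}
Both $V$ and $V_p$ are stable under substitutions from $\GL_2(\Z)$.

Expand $\beta_l$ in each variable by Lemma \ref{lem:basis}. Since $\beta_l(tu,tv)=\beta_l(u,v)$ for units $t$, the two characters in each term are conjugate. So every $C\in V$ is uniquely a linear combination of functions
\begin{equation}\label{eq:terms}
\psi(u/A)\,u^{l-1}\cdot\overline\psi(v/B)\,v^{k-l-1},\qquad AM\mid N,\quad BM\mid N,
\end{equation}
with $\psi$ primitive of conductor $M$. We call those that occur the \emph{terms} of $C$. If $C$ is odd in $v$, then all its terms have $\psi(-1)=(-1)^l$, so each corresponds to a product \eqref{eq:products}.

Now fix a newform $f=\sum a_nq^n$ of level $N$. For $\alpha\in\PP^1(\Q)$ put
\[
F(\alpha)=\frac12\int_{\alpha}^{i\infty}f(z)\,dz+\frac12\int_{-\alpha}^{i\infty}f(z)\,dz.
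\]
This function is even and has period $1$, and $F(0)\neq0$ by Proposition \ref{prop:newforms}(iii). The \emph{Dedekind symbol} $\delta:\Z^2\to\C$ of $f$ is defined by
\[
\delta(tu,tv)=\one_N(t)\,t^{k-2}F(a/u)\qquad\text{for }\sabcd abuv\in\SL_2(\Z),\ t\geq0.
\]
This makes sense because the bottom row determines $a/u$ modulo $1$. The elements of $V$ scale with $t$ in the same way, so linear identities among these functions can be checked on coprime pairs.

\begin{lem}\label{lem:dedekind}
The Dedekind symbol has the following properties.
\begin{enumerate}[(i)]
\item $\delta(u,v)=\delta(-u,v)=\delta(u,-v)=\delta(u,u+v)$.
\item For every $\sigma\in\GL_2(\Z)$, the function $\delta\circ\sigma-\delta$ lies in $V$, and in $V_p$ for each prime $p\mid N$.
\item $\sum_{m\mid n}\sum_{j=0}^{m-1}\delta(m,j)=F(0)\,a_n$ for all $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) These substitutions change $a/u$ modulo $1$ at most by a sign.

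(ii) The substitutions in (i) and the exchange of $u$ and $v$ generate $\GL_2(\Z)$, so it suffices to treat the exchange. For $\gamma=\sabcd abuv\in\SL_2(\Z)$ put
\[
\Phi(u,v)=\int_{a/u}^{b/v}f(z)\,dz=\int_{i\infty}^0(f|\gamma)(z)\,(uz+v)^{k-2}\,dz.
\]
The bottom row identifies $\Gamma_0(N)\backslash\SL_2(\Z)$ with $\PP^1(\Z/N\Z)$, so $f|\gamma$ depends only on $(u:v)$. Expanding $(uz+v)^{k-2}$ shows that $\Phi$ extends to an element of $V$. The sum of $f|\gamma$ over a fibre of \eqref{eq:fibres} is a translate of the trace of $f$ to level $N^{(p)}$, which is zero. Hence $\Phi\in V_p$. Finally,
\[
\delta(u,v)-\delta(v,u)=F(a/u)-F(b/v)=\tfrac12\bigl(\Phi(u,v)+\Phi(-u,v)\bigr).
\]

(iii) Write $(m,j)=(tu,tv)$ with $t=\gcd(m,j)$. For fixed $t$ and $d=n/t$, the fractions $a/u$ attached to these pairs run once through $\frac1d\Z/\Z$. The sum is therefore
\[
\sum_{td=n}\one_N(t)\,t^{k-2}\sum_{b\bmod d}F(b/d).
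\]
Integrating Proposition \ref{prop:newforms}(i) from $0$ to $i\infty$ shows that this equals $F(0)a_n$.
\end{proof}

\begin{prop}\label{prop:formula}
Let $h\in\delta+V$ be symmetric. Then $C_h\in V$. If no term of $C_h$ has $(\psi,l)=(\one,2)$ or $(\one,k-2)$, then $f$ lies in the span of $\mathcal{E}_k(N)$ and the products \eqref{eq:products} that correspond to the terms of $C_h$.
\end{prop}

\begin{proof}
Write $h=\delta+R$. Since $\delta$ is even in $v$, we have $C_h(u,v)=R(u,v)-R(u,-v)\in V$. Lemmas \ref{lem:liouville} and \ref{lem:dedekind} give
\begin{equation}\label{eq:main}
\sum_{ux+vy=n}C_h(u,v)=F(0)\,a_n+\sum_{m\mid n}\bigl(\rho(m)-h(1,0)\,\one_N(m)\,n\,m^{k-3}\bigr),
\end{equation}
where $\rho(m)=\sum_{j=0}^{m-1}R(m,-j)$.

We claim that $\rho$ extends to an odd quasi-polynomial. The difference operator in $j$ is surjective on $\zeta^j\C[j]$ for each $N$-th root of unity $\zeta$, so there is a quasi-polynomial $S$ with $S(m,j+1)-S(m,j)=R(m,-j)$. Extend $\rho$ by $\rho(m)=S(m,m)-S(m,0)$. Both $h$ and $\delta$ are invariant under $-1$ and take equal values at $(m,0)$ and $(m,-m)$, so the same holds for $R$. Hence for $m\geq0$
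\[
\rho(-m)=-\sum_{j=1}^mR(-m,j)=-\sum_{j=1}^mR(m,-j)=-\rho(m).
\]

In the expansion of $C_h$, replace each term \eqref{eq:terms} by $\frac14A^{l-1}B^{k-l-1}E_l^\psi(Az)E_{k-l}^{\overline\psi}(Bz)$, and call the result $\Pi$. By hypothesis $E_2^{\one}$ does not occur, so $\Pi\in\mathcal{M}_k(N)$. By \eqref{eq:eis}, for $n\geq1$ the $n$-th coefficient of $\Pi$ is the left side of \eqref{eq:main} plus a contribution from the constant terms of the factors. That contribution has the form $\sum_{m\mid n}\rho_0(m)$ for an odd quasi-polynomial $\rho_0$. Lemma \ref{lem:eisenstein} now gives $\Pi-F(0)f\in\mathcal{E}_k(N)$, and $F(0)\neq0$.
\end{proof}

\section{Generating cusp forms by the restricted products}\label{sec:generating}

It remains to choose $h$. We keep the newform $f$ of level $N$ and its Dedekind symbol $\delta$.

\begin{prop}\label{prop:choice}
\leavevmode
\begin{enumerate}[(i)]
\item If $p$ is an odd prime dividing $N$, there is a symmetric $h\in\delta+V$ such that every term of $C_h$ has $p\mid M$ and $p\nmid AB$.
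\item If $N=2^a$ with $a\geq0$, there is a symmetric $h\in\delta+V$ such that no term of $C_h$ has $(\psi,l)=(\one,2)$ or $(\one,k-2)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $p$ be any prime dividing $N$, and let $\Omega$ be the $W$-stable set of pairs with $p\mid uvw$. Define a function on $\Omega$ by
\[
h_p(u,v)=\begin{cases}\delta(u,v)&\text{if }p\mid u,\\ \delta(v,w)&\text{if }p\mid v,\\ \delta(w,u)&\text{if }p\mid w.\end{cases}
\]
The cases overlap only when $p$ divides all of $u,v,w$, and then all three values are zero. By Lemma \ref{lem:dedekind}(i), $\delta$ is even in each variable and $\delta(u,v)=\delta(u,w)$. Hence $h_p$ is $W$-invariant. It equals $\delta(u,v)$ when $p\mid u$ and $\delta(v,u)$ when $p\mid v$, so
\begin{equation}\label{eq:vanish}
h_p(u,v)=h_p(u,-v)\qquad\text{whenever }p\mid uv.
\end{equation}
Each of the three cases is a condition on $(u:v)\in\PP^1(\Z/N\Z)$. By Lemma \ref{lem:dedekind}(ii), there is therefore an $R\in V$ with $h_p=\delta+R$ on $\Omega$.

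(i) Every fibre of \eqref{eq:fibres} contains a point congruent to $(1:1)$ modulo $p$. As $p$ is odd, that point lies outside $\Omega$. By changing the coefficients of $R$ at such points we may arrange that $R\in V_p$. Let $h$ be the average of $\delta+R$ over $W$. Then $h$ is symmetric, agrees with $h_p$ on $\Omega$, and lies in $\delta+V_p$ by Lemma \ref{lem:dedekind}(ii). Thus $C_h$ lies in $V_p$, and by \eqref{eq:vanish} it vanishes whenever $p\mid uv$.

Write $C_h$ in the form \eqref{eq:V}, and let $U$ be the group of units modulo $N$ that are congruent to $1$ modulo $N^{(p)}$. In each fibre of \eqref{eq:fibres}, the points with $p\nmid uv$ form a single orbit under the maps $(u:v)\mapsto(tu:v)$, $t\in U$. The two properties of $C_h$ therefore give
\[
\sum_{t\in U}\beta_l(tu,v)=0\qquad\text{for all }l,u,v.
\]
Averaging over $U$ fixes $\psi(u/A)$ if $p\nmid M$ and annihilates it otherwise. So every term of $C_h$ has $p\mid M$. Such a term is supported on $p\nmid uv$ if $p\nmid AB$, and on $p\mid uv$ if $p\mid AB$. The terms of the second kind thus add up to zero, and by linear independence there are none.

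(ii) There is a symmetric $h\in\delta+V$ with $C_h$ supported on $\gcd(uv,N)=1$. Indeed, for $N=1$ take the average of $\delta$ over $W$. For $N>1$ take $h=h_2$, which is defined on all of $\Z^2$ because $uvw$ is always even.

The part of $C_h$ with $\psi=\one$ is obtained by averaging each $\beta_l(tu,v)$ over all units $t$ modulo $N$. It is therefore $\one_N(uv)P(u,v)$ for a single polynomial $P$, and $P(u,v)=P(v,u)$ because $C_h(u,v)=C_h(v,u)$. Now
\[
\eta(u,v)=\one_N(uv)\,w^{k-2}+\one_N(vw)\,u^{k-2}+\one_N(wu)\,v^{k-2}
\]
is a symmetric element of $V$. Since $\one_N$ depends only on parity, the last two summands are even in $v$, and
\[
C_\eta(u,v)=\one_N(uv)\bigl((u+v)^{k-2}-(u-v)^{k-2}\bigr).
\]
The monomials $uv^{k-3}$ and $u^{k-3}v$ both have coefficient $2(k-2)\neq0$ here. Subtracting a suitable multiple of $\eta$ from $h$ removes both from $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
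The listed products lie in $\mathcal{M}_k(N)$. If $dN_0\mid N$, the substitution $z\mapsto dz$ takes the listed products of level $N_0$ to listed products of level $N$, and it takes $\mathcal{E}_k(N_0)$ into $\mathcal{E}_k(N)$. By Proposition \ref{prop:newforms} it is therefore enough to show, for every $N$, that each newform of level $N$ lies in the stated span.

If $p\mid N$, apply Proposition \ref{prop:formula} to the function $h$ of Proposition \ref{prop:choice}(i). All terms of $C_h$ then have $\psi\neq\one$ and $\ord_pA=\ord_pB=0$. If $p\nmid N$, the condition $\ord_pA=\ord_pB$ holds automatically. In that case use Proposition \ref{prop:choice}(i) with any odd prime factor of $N$, or Proposition \ref{prop:choice}(ii) if there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DN}]
At most two primes divide $N$ more than once, and of two distinct primes one is odd. So we may choose $p$ and $r$ such that $p$ is odd and every prime other than $p$ and $r$ divides $N$ at most once.

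Consider one of the products in Theorem \ref{thm:all}. After exchanging its factors if necessary, we have $\ord_rA\leq\ord_rB$. Put $d=\gcd(A,B)$, $d_1=A/d$ and $d_2=B/d$. Then $d_1d_2dM=\operatorname{lcm}(A,B)M$ divides $N$. Moreover $d_1$ is prime to $pr$, so it divides $N_{\mathrm{sf}}$. The product is thus one of the generators of $\mathcal{Q}_k(N)$, with $\phi=\one$.
\end{proof}

\begin{rmk}
For $k=2$ the same argument applies to every newform with $L(f,1)\neq0$. The correction by $\eta$ is then not needed, and the term containing $\lambda$ in Lemma \ref{lem:eisenstein} becomes part of $g_2$. This gives one inclusion in the weight two companion \cite[Theorem 1.2]{DN} of Theorem \ref{thm:DN}. We do not reprove the opposite inclusion, which says that newforms with $L(f,1)=0$ do not contribute to the products.
\end{rmk}

\end{document}
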